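\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbf{R}}
\newcommand{\Ss}{\mathbf{S}}
\newcommand{\Hh}{\mathbf{H}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\sech}{\operatorname{sech}}
\newcommand{\dist}{\operatorname{dist}}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{rmk}{Remark}

\begin{document}

\title{Compact components in moduli spaces of singular metrics with constant scalar curvature or constant $Q$-curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In this paper we show that the moduli space of complete conformal metrics with constant positive $Q$-curvature on a finitely punctured sphere can be disconnected and can have compact components. We prove the same for the moduli space of singular Yamabe metrics studied by Mazzeo, Pollack and Uhlenbeck. In each sufficiently large dimension four punctures suffice, and with $4j$ punctures there can be at least $2^j$ components. The compact component comes from two nearly parallel Delaunay metrics, which can neither merge nor develop small necks while the punctures stay fixed.
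\end{abstract}

\section{Introduction}

Let $g_0$ be the round metric on $\Ss^n$, with $n\geq5$, and let $\Lambda\subset\Ss^n$ be finite. We study the set of all complete conformal metrics on $\Ss^n\backslash\Lambda$ whose scalar curvature, or whose fourth order $Q$-curvature, is a given positive constant.

We first set up notation for both problems. The conformal Laplacian and the Paneitz operator of $g_0$ are
$$P_1=-\Delta_{g_0}+\frac{n(n-2)}{4},\qquad P_2=P_1(P_1-2).$$
For $m\in\{1,2\}$ let
$$a=\frac{n-2m}{2},\qquad p=\frac{n+2m}{n-2m}=1+\frac{2m}{a}.$$
The metric $u^{2/a}g_0$ has constant positive scalar curvature ($m=1$) or $Q$-curvature ($m=2$) exactly when
\begin{equation}\label{pde}
P_mu=c\,u^p
\end{equation}
with $c>0$, and we may fix $c$ as we like by scaling. The (marked) {\bf moduli space} is
$$\M_\Lambda=\{u\in C^\infty(\Ss^n\backslash\Lambda): u>0 \textrm{ solves \eqref{pde} and } u^{2/a}g_0\textrm{ is complete}\},$$
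with the topology of smooth convergence on compact sets.

\subsection{An aside on the singular Yamabe problem}

Take $m=1$. For two punctures $\M_\Lambda$ consists of the Delaunay metrics and is an open disc. These metrics model every isolated singularity \cite{CGS,KMPS}. Schoen \cite{Sch} proved that $\M_\Lambda$ is nonempty whenever $\#\Lambda\geq2$, and Mazzeo and Pacard \cite{MP} constructed families of solutions whose ends have small necks. Mazzeo, Pollack and Uhlenbeck \cite{MPU} proved that $\M_\Lambda$ is locally a real analytic variety of formal dimension $\#\Lambda$. By a theorem of Pollack \cite{Pol}, a sequence can leave every compact subset of $\M_\Lambda$ only if the smallest necksize of its ends tends to zero.

\subsection{Motivation for studying the global structure}

This theory now has a fourth order counterpart. Frank and K\"onig \cite{FK} classified the Delaunay solutions, and Jin and Xiong \cite{JX} and Ratzkin \cite{Rat} described the asymptotics at an isolated singularity. Existence, compactness and the local analytic structure appear in \cite{AWY}, \cite{ADR} and \cite{CRS} respectively. In \cite{ACRS} it is shown that the unmarked moduli space, in which the punctures may move, is topologically nontrivial when there are at least four of them.

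These results leave two basic questions, for both curvatures. Is $\M_\Lambda$ connected? Can every solution be deformed until one of its ends degenerates, or does $\M_\Lambda$ have compact components? The analogy with constant mean curvature suggests a simple picture, since the moduli space of coplanar genus zero surfaces with a given number of ends is an open ball \cite{GKS}. To our knowledge neither question has been answered for $\#\Lambda\geq3$.

\subsection{Main results}

\begin{thm}\label{main}
There exists $n_0$ with the following property. Let $m\in\{1,2\}$, $n\geq n_0$ and $j\geq1$. Then there is a set $\Lambda$ of $4j$ points on a great circle of $\Ss^n$ such that $\M_\Lambda$ has at least $2^j$ connected components, and at least one component is compact.
\end{thm}

The compact component can vanish altogether when one moves the punctures.

\begin{cor}\label{vanish}
For $m\in\{1,2\}$ and $n\geq n_0$ there are four-point sets $\Lambda_k\to\Lambda_*$ and a compact component of $\M_{\Lambda_*}$, no element of which is a locally uniform limit of elements of the spaces $\M_{\Lambda_k}$.
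\end{cor}

\begin{rmk}
For $m=2$ one sometimes includes positive scalar curvature in the definition of $\M_\Lambda$. This is automatic, by \eqref{green} below and the Cauchy--Schwarz inequality.
\end{rmk}

\begin{rmk}
Our proof gives no useful value of $n_0$. It does not address low dimensions or three punctures, and it does not identify the topological type of the compact component.
\end{rmk}

We outline the method. When $\Lambda$ lies on a circle, \eqref{pde} reduces to an equation on the hyperbolic plane, and for large $n$ a Delaunay solution concentrates along a geodesic. It behaves like a string whose tension is its Pohozaev invariant. We join four punctures by two such strings, at a distance slightly greater than $2\sqrt{\log a}$ in units of their width. The strings attract each other. If both are taut they resist the attraction, and we obtain a solution from a fixed point index. If one has too little tension, the attraction bends it more than the convex hull of $\Lambda$ permits. We turn this second statement into a continuous function on all of $\M_\Lambda$ which omits a value.

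Nearly parallel Delaunay-type solutions of a semilinear equation on $\R^2$ were studied by del Pino, Kowalczyk, Pacard and Wei \cite{DKPW}, whose picture guided us. Connected sums of Delaunay metrics go back to \cite{MPU2}. In contrast to these gluing constructions, we must control every solution in a component, however far it is from the one we build. We do this with conservation laws, and never invert the linearized operator.

In Section \ref{prelim} we reduce the problem to the hyperbolic plane and prove estimates which are uniform in the dimension. We find the omitted value in Section \ref{gapsec} and construct solutions in Section \ref{existsec}. Section \ref{finalsec} contains the proofs of Theorem \ref{main} and Corollary \ref{vanish}.

\section{Preliminaries}\label{prelim}

From now on $n$ is sufficiently large. Constants $C$ do not depend on $n$ unless we say so.

\subsection{Isolated singularities}

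We use the following known results; see Theorem 1.1 and Lemma 2.1 of \cite{JX}, and \cite{CGS,Lin} for the last assertion.

\begin{thm}\label{known}
Let $u>0$ solve \eqref{pde} outside a finite set. Then $u^p$ is integrable and
\begin{equation}\label{green}
u(\zeta)=C_n\int_{\Ss^n}|\zeta-\tilde\zeta|^{-2a}u(\tilde\zeta)^p\,d\tilde\zeta .
\end{equation}
At each puncture either $u$ extends smoothly, or $u$ is comparable to the distance from the puncture raised to the power $-a$. If $u$ is smooth on $\Ss^n$ then $u^{2/a}g_0$ is the pullback of a multiple of $g_0$ by a M\"obius map.
\end{thm}

The superharmonicity which \cite{JX} assumes for the dichotomy follows from \eqref{green}. Thus $u\in\M_\Lambda$ exactly when $u$ is singular at every point of $\Lambda$.

\subsection{Symmetries of the PDE}

The next lemma is the method of moving spheres, in the integral form of \cite{CLO}. We include the argument because we need a variant later.

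\begin{lemma}\label{spheres}
Let $u$ be as in Theorem \ref{known}, with at least one singular point, and let $B$ be an open round ball containing no singular point. Then $u\leq u_B$ in $B$, where $u_B$ is the Kelvin transform of $u$ across $\partial B$.
\end{lemma}

\begin{proof}
Let $B_r\Subset B$ be the concentric balls and $u_r=u_{B_r}$. By \eqref{green}, in $B_r$ we have $u-u_r=\int_{B_r}G_r\,(u^p-u_r^p)$, where $G_r$ is positive and at most the kernel in \eqref{green}. Estimating the supremum of $(u-u_r)_+$ shows that $B_r\cap\{u>u_r\}$ is empty whenever its measure is small enough. This holds for small $r$. If $u\leq u_r$ in $B_r$ then $u<u_r$ there, since $u\equiv u_r$ would make $u$ bounded. The measure is then small for nearby radii, so the inequality continues up to $B$.
\end{proof}

Write $\zeta=(\zeta',\zeta'')\in\R^2\times\R^{n-1}$, and suppose the singular points lie on the circle $\Sigma=\{\zeta''=0\}$. Applying Lemma \ref{spheres} to hemispheres shows that a singular $u$ is $O(n-1)$-invariant. The metric $|\zeta''|^{-2}g_0$ is the product of $\Ss^{n-2}$ with the hyperbolic plane, for which $\zeta'$ is the Klein coordinate and $\Sigma$ is the ideal boundary. On functions of the hyperbolic factor, the conformal Laplacian or Paneitz operator of this product is
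$$\prod_{i=0}^{m-1}(c_i-\Delta),\qquad c_i=(a+2i)(a+2i-1).$$
We choose $c=\prod c_i$ and put $v=|\zeta''|^au$. We call $v$ a {\bf profile} if it comes from a positive $O(n-1)$-invariant solution with finitely many singular points, all on $\Sigma$. Profiles are bounded by Theorem \ref{known}.

Let $\tau=a^{-1/2}$, and let $\Hh$ be the hyperbolic plane with its metric multiplied by $a$, so that its curvature is $-\tau^2$. Distances and derivatives will refer to $\Hh$. With $\alpha_i=a/c_i$ the equation reads
\begin{equation}\label{hyp}
v=K(v^p),\qquad K=\prod_{i=0}^{m-1}(1-\alpha_i\Delta)^{-1}.
\end{equation}
We have $K1=1$, and by \eqref{green} the kernel of $K$ at distance $d$ is a multiple of $\int_{\Ss^{n-2}}(\cosh\tau d-\vartheta_1)^{-a}d\vartheta$. It is strictly decreasing, has at worst a logarithmic singularity, and decays like $e^{-a\tau d}$. A profile without singular points is {\bf round}: it is a multiple of $\sech^a(\tau\dist(\cdot,z))$ for some center $z$.

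Let $\kappa=\sum\alpha_i$, so that $a\kappa=m+O(1/a)$. Let $\beta=0$ if $m=1$ and $\beta=\alpha_0\alpha_1/\kappa=O(1/a)$ if $m=2$. Then \eqref{hyp} gives
\begin{equation}\label{local}
\beta\Delta^2v-\Delta v=f(v),\qquad f(s)=\frac{s^p-s}{\kappa},
\end{equation}
and $f(s)\to2s\log s$ as $n\to\infty$.

\begin{lemma}\label{arc}
Let $v>0$ be a bounded solution of \eqref{hyp} which tends to zero at each point of an open arc of $\Sigma$. Then $u$ is smooth across the arc.
\end{lemma}

\begin{proof}
Here constants depend on $n$. Let $s=a-3/2$. The decay of the kernel gives $A\geq1$ such that $K(e^{-s\tau d})\leq Ae^{-s\tau d}$ for each $1$-Lipschitz function $d$. Let $d$ be the distance to $\{v^{p-1}\geq1/(2A)\}$. Then $v^p\leq v/(2A)+Ce^{-s\tau d}$, and iterating \eqref{hyp} gives $v\leq Ce^{-s\tau d}$. Hence $u\leq C|\zeta''|^{-3/2}$ near each point of the arc. Since $3p/2<2$, the integral in \eqref{green} is bounded there, and elliptic regularity applies.
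\end{proof}

\subsection{Conservation laws}

Given a geodesic and a point on it we use Fermi coordinates $(x,y)$, in which the geodesic is $\{y=0\}$ and the metric is $\cosh^2(\tau y)dx^2+dy^2$. The linear functions of the hyperboloid model are spanned by
$$\ell_0=\cosh\tau y\cosh\tau x,\qquad \ell_1=\tau^{-1}\cosh\tau y\sinh\tau x,\qquad \ell_2=\tau^{-1}\sinh\tau y .$$
They satisfy $\nabla^2\ell=\tau^2\ell\,g_\Hh$. The quotients $\tau(\ell_1,\ell_2)/\ell_0$ are Klein coordinates, so the sign of $\ell$ makes sense at ideal points. For a profile $v$ define
$$b_\ell=v\ell+\langle\nabla v,\nabla\ell\rangle .$$
The following is a form of Schoen's observation that round balls are convex in these metrics.

\begin{lemma}\label{hull}
If $v$ is a singular profile and $\ell\geq0$ at its singular points, then $b_\ell\geq0$ on $\Hh$. If all the singular points lie in the ideal boundary of a closed convex set $\mathcal C\subset\Hh$, then
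\begin{equation}\label{decay}
v\leq(\sup v)\sech^a(\tau\dist(\cdot,\mathcal C)).
\end{equation}
Every profile satisfies $|\nabla v|\leq v/\tau$.
\end{lemma}

\begin{proof}
Regard $u$ as a function $U$, homogeneous of degree $-a$, on the light cone in $\R^{1,2}\times\R^{n-1}$. It depends only on the first factor, where it is the homogeneous extension of $v$. A round ball is $\{\langle\cdot,e\rangle<0\}$ with $e$ spacelike, and the Kelvin transform is composition with the reflection in $e^\perp$. If the ball contains no singular point, Lemma \ref{spheres} gives $\partial_eU\geq0$ on its boundary.

Write $\ell=\langle\cdot,e'\rangle$. Given $z$ in the unit hyperboloid and $\vartheta\in\Ss^{n-2}$, take $e=(e',-\ell(z)\vartheta)$. This vector is orthogonal to $(z,\vartheta)$, and it is spacelike unless $e'$ is parallel to $z$. Its ball contains no singular point, and $\partial_eU=a\,b_\ell(z)$. By continuity $b_\ell\geq0$ everywhere.

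If $\mathcal C\subset\{y\leq0\}$ then $b_{\ell_2}\leq0$, which says that $v\cosh^a\tau y$ is nonincreasing in $y$. Applying this to supporting geodesics gives \eqref{decay}. The choices $\ell_0\pm\tau\ell_1$, evaluated at the origin of coordinates, give the gradient bound. For round profiles that bound is explicit.
\end{proof}

\begin{lemma}\label{currents}
There is a constant $\beta'=O(1/a)$ such that for any linear functions $\ell,\ell'$, with $b=b_\ell$ and $b'=b_{\ell'}$, the field
$$W(\ell,\ell')=b\nabla b'-b'\nabla b-\beta'\left(b\nabla\Delta b'-b'\nabla\Delta b+\Delta b\nabla b'-\Delta b'\nabla b\right)$$
is divergence free.
\end{lemma}

\begin{proof}
We compute in curvature $-1$, and let $D_sv=sv\ell+\langle\nabla v,\nabla\ell\rangle$. The Bochner formula gives $\Delta D_sv=D_{s+2}\Delta v+2sD_1v$, and hence
$$(s(s+1)-\Delta)D_s=D_{s+2}(s(s-1)-\Delta).$$
Therefore
$$\prod_{i=0}^{m-1}\big((a+2i)(a+2i+1)-\Delta\big)D_av=D_{a+2m}(cv^p)=cp\,v^{p-1}D_av .$$
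On $\Hh$ this has the form $\beta'\Delta^2b-\Delta b=qb$, with a function $q$ which does not depend on $\ell$. Now apply Green's identity.
\end{proof}

\subsection{A priori estimates}

For a profile $v$ we write $\omega=(1+|\log v|)^{1/2}$.

\begin{lemma}\label{uniform}
There are constants $S$ and $C_k$, independent of $n$, such that each profile satisfies $v\leq S$ and $|\nabla^kv|\leq C_kv\omega^k$.
\end{lemma}

\begin{proof}
Let $\tilde v=v-\beta\Delta v$, so that $-\Delta\tilde v=f(v)$. We claim $v/2\leq\tilde v\leq Cv$, which is trivial for $m=1$. For $m=2$ let $v_1=(1-\alpha_0\Delta)v=(1-\alpha_1\Delta)^{-1}v^p>0$. Each resolvent kernel has mass at least $1/C$ in a ball of radius $\tau$, so the gradient bound of Lemma \ref{hull} gives $v^p\leq Cv_1$. Then $|\Delta v_1|\leq C\tau^{-2}v_1$, and Harnack's inequality for $v_1$ gives $v_1\leq Cv$. The claim follows because $\tilde v=(\alpha_0v+\alpha_1v_1)/\kappa$.

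We will use the identity
\begin{equation}\label{scale}
f(As)/A=\kappa^{-1}(A^{p-1}-1)s^p+f(s).
\end{equation}
Suppose $A=\sup\tilde v\to\infty$ along a sequence with $n\to\infty$. Then $\kappa^{-1}(A^{p-1}-1)\to\infty$. Multiply the metric by this number and center at points where $\tilde v/A\to1$. By \eqref{scale} the functions $\tilde v/A$ subconverge to a function $V$ on $\R^2$ with $0\leq V\leq1=V(0)$ and $-\Delta V\geq V/C$. This is impossible, as bounded superharmonic functions on $\R^2$ are constant. Thus $v\leq S$.

Fix $z$ and let $r=\max\{\tau,1/\omega(z)\}$. Then $v$ is comparable to $v(z)$ on $B(z,r/C)$. For $r=\tau$ this is Lemma \ref{hull}. Otherwise $|f(v)|\leq Cv\omega^2\leq Cr^{-2}(\tilde v+\tilde v(z))$, and we apply the Harnack inequality and the gradient estimate to $\tilde v+\tilde v(z)$.

Now rescale this ball to unit size and divide by $v(z)$. We obtain $v-\hat\beta\Delta v=\tilde v$ and $-\Delta\tilde v=\hat f(v)$, where $0\leq\hat\beta\leq C$, and by \eqref{scale} all derivatives of $\hat f$ are uniformly bounded on the range of $v$. The energy estimate for the first equation, applied to derivatives along Killing fields, bounds the local $H^k$ norm of $v$ in terms of that of $\tilde v$ and $\|v\|_{L^2}$, uniformly in $\hat\beta$. The second equation gains two derivatives, and induction completes the proof.
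\end{proof}

We record three consequences. First, $\omega$ is uniformly Lipschitz, so $v$ is comparable to $v(z)$ on $B(z,1/\omega(z))$. Second, as $n\to\infty$ any sequence of profiles, written in Fermi coordinates, subconverges in $C^\infty_{loc}(\R^2)$ either to zero or to a positive solution of
\begin{equation}\label{flat}
-\Delta V=2V\log V .
\end{equation}
This is the logarithmic Schr\"odinger equation of \cite{BM}. Third, writing $\|\ell\|=|\ell|+|\nabla\ell|$, we have the pointwise bound
\begin{equation}\label{Wbound}
|W(\ell,\ell')|+a\,|W(\ell,\ell')-(b\nabla b'-b'\nabla b)|\leq Cv^2\omega^5\|\ell\|\,\|\ell'\|.
\end{equation}

We now fix the parameters
$$\delta=10^{-3},\quad \epsilon=10^{-4},\quad h=\sqrt{(1+\epsilon)\log a},\quad X=a^{1/2-\epsilon},\quad T=a^{3/4},$$
and a number $\theta<1$ with $\theta(1+\epsilon)>1+\epsilon/2$. By \eqref{local} and Lemma \ref{uniform}, wherever $v\geq a^{-3}$ we have $\Delta v=v(-2\log v+O(h^4/a))$, and so
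\begin{equation}\label{sub}
\Delta v\geq g(v),\qquad g(s)=-s(2\log s+1).
\end{equation}
The function $g$ is positive and increasing on $(0,e^{-2})$.

\begin{lemma}\label{barrier}
There is $\nu\in(0,e^{-2})$, independent of $n$, such that if a profile satisfies $v\leq\nu$ on $B(z,r)$, where $1\leq r\leq2h$, then $v(z)\leq e^{-\theta(r-1)^2/2}$.
\end{lemma}

\begin{proof}
Let $\phi=r-(1+\dist(\cdot,z)^2)^{1/2}$ and $\bar v=\nu e^{-\theta\phi^2/2}$ on $\{\phi\geq0\}$. There $\Delta\bar v\leq(\theta^2\phi^2+3\phi)\bar v\leq g(\bar v)$, if $\nu$ is small in terms of $\theta$. Since $\bar v\geq a^{-3}$, inequality \eqref{sub} rules out a positive maximum of $v-\bar v$.
\end{proof}

Finally, we fix $\rho\geq2$ such that $Se^{-(\rho-1)^2/2}<\nu$.

\section{An omitted value}\label{gapsec}

In this section we prove the estimate which separates the components. Fix Fermi coordinates, let $\mathcal R_k=\{|x|\leq kX,\ |y|\leq5h\}$, and define
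$$\mu(v)=\min_{|x|\leq X}\ \min_{\pm}\ \max_{h/4\leq\pm y\leq2h}v(x,y).$$
We also let
$$\sigma=b_{\ell_0}^2,\qquad \xi=b_{\ell_1}/b_{\ell_0},\qquad \eta=b_{\ell_2}/b_{\ell_0}.$$
For a round profile $(\xi,\eta)$ is constant and records the center. In general it locates the point near which $v$ is locally concentrated.

\begin{prop}\label{gap}
Let $v$ be a singular profile with $|\ell_2|\leq h\ell_0$ at its singular points, and suppose $\mu(v)\geq a^{-\delta}$. Then
\begin{enumerate}
\item[(i)] on $\mathcal R_1$ the function $\eta$ takes values above $0.9h$ and below $-0.9h$;
\item[(ii)] $\mu(v)>a^{-\delta}$.
\end{enumerate}
\end{prop}

We prove this with three lemmas, each under the hypotheses of the proposition. We write $A\lesssim B$ when $A\leq(\log a)^CB$.

By Lemma \ref{hull} we have $|\eta|\leq h$. On $\mathcal R_3$ we have $\ell_0=1+O(a^{-2\epsilon})$ and $|\nabla\ell_0|\leq C\tau a^{-\epsilon}$, so $b_{\ell_0}=v(1+O(a^{-\epsilon}))$. The definition of $\eta$ then gives
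\begin{equation}\label{ode}
\partial_y\log v=\eta-y+O(ha^{-\epsilon}).
\end{equation}
In particular $v\leq Ce^{-(|y|-h)^2/2}$ when $h\leq|y|\leq5h$.

Subtracting a multiple of $\ell_0$ from $\ell_1$ or $\ell_2$ changes $\xi$ or $\eta$ by a constant and leaves $W(\ell_0,\ell_i)$ unchanged. At a given point of $\mathcal R_3$ we may thus assume $\|\ell_i\|\leq C$. It follows that the first and second derivatives of $\xi$ and $\eta$ are bounded by $C\omega^C$, and that
$$W(\ell_0,\ell_1)=\sigma\nabla\xi+E_1,\qquad W(\ell_0,\ell_2)=\sigma\nabla\eta+E_2,\qquad |E_i|\leq Ca^{-1}\sigma\omega^5 .$$
These fields are $O(a^{-15})$ on $|y|=5h$. So for $k\leq 3$ and any Lipschitz function with $|\Psi|\lesssim1$ which vanishes at $x=\pm kX$,
\begin{equation}\label{weak}
\int_{\mathcal R_k}\langle\sigma\nabla\xi+E_1,\nabla\Psi\rangle=O(a^{-10}),\qquad
\int_{\mathcal R_k}\langle\sigma\nabla\eta+E_2,\nabla\Psi\rangle=O(a^{-10}).
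\end{equation}
Take $\Psi=\chi(x)^2\eta$ in the second identity, where $\chi$ is a cutoff at scale $X$. Since $\sigma\omega^C$ is bounded, we obtain
\begin{equation}\label{energy}
\int_{\mathcal R_2}\sigma|\nabla\eta|^2\lesssim X^{-1}+Xa^{-2}\lesssim X^{-1}.
\end{equation}

\begin{lemma}\label{peaks}
For each $|x|\leq X$ there are $y_\pm$ with $0.36h\leq\pm y_\pm\leq h$, such that $\eta(x,y_\pm)=y_\pm+o(1)$ and $2v(x,y_\pm)\geq\max_{0\leq\pm y\leq5h}v(x,y)$. Moreover, on $\mathcal R_1$,
\begin{equation}\label{where}
v\geq a^{-2\delta}\quad\Longrightarrow\quad \min\{y,\eta\}>h/4\ \textrm{ or }\ \max\{y,\eta\}<-h/4 .
\end{equation}
\end{lemma}

\begin{proof}
At a point of $\mathcal R_1$ with $v\geq a^{-0.24}$ we have $|y|<2h$, and we claim $|\nabla\eta|\leq h^{-10}$. Otherwise the derivative bounds on a ball of radius $h^{-C}$ would give $\int_{\mathcal R_2}\sigma|\nabla\eta|^2\gtrsim a^{-0.48}$, contrary to \eqref{energy}.

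Fix $x$ and consider a maximal interval on which $v(x,\cdot)\geq a^{-0.24}$. On it $\eta=y_*+O(h^{-9})$ for some $y_*\in[-h,h]$. By \eqref{ode},
$$\log v=A-\tfrac12(y-y_*)^2+o(1)$$
on the interval, for a constant $A$. Call the interval high if it contains a point where $v\geq a^{-2\delta}$. Since $v=a^{-0.24}$ at both endpoints, a high interval contains $[y_*-0.68h,y_*+0.68h]$. Since $v\leq S$, its points with $v\geq a^{-2\delta}$ lie within $0.07h$ of $y_*$.

The centers of distinct high intervals are thus at least $1.36h$ apart, so there are at most two. The hypothesis $\mu\geq a^{-\delta}$ forces exactly two. Their centers $y_\pm$ have all the stated properties.
\end{proof}

By \eqref{ode} we now have $v\geq a^{-C}$ on $\mathcal R_1$. Hence $\omega\leq Ch$ and $\xi=x+o(X)$ there. Integrating \eqref{ode} from $y_\pm$ shows that, if $-h\leq\eta\leq h'$ on a vertical segment, then for $y_-\leq y\leq y_+$
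\begin{equation}\label{lower}
2v(x,y)\geq\max\left\{v(x,y_-)e^{-(y+h)^2/2},\ v(x,y_+)e^{-(h'-y)^2/2}\right\}.
\end{equation}
Since $\eta$ crosses $[-h/4,h/4]$ between $y_-$ and $y_+$, we also have
\begin{equation}\label{cross}
\int_{y_-}^{y_+}\mathbf 1_{\{|\eta|<h/4\}}\,|\partial_y\eta|^2\,dy\geq h/8 .
\end{equation}
The attraction between the two sides is measured by
$$\mathcal E=\int_{\mathcal R_1\cap\{|\xi|<X/4,\ |\eta|<h/4\}}\sigma|\nabla\eta|^2 .$$

\begin{lemma}\label{attraction}
$\mathcal E\gtrsim Xa^{-1-1.2\delta}$.
\end{lemma}

\begin{proof}
Since $2v(x,y_-)\geq a^{-\delta}$, Lemma \ref{barrier} gives a point with $v>\nu$ within distance $h/10$ of $(x,y_-)$. Hence the set of $|x|\leq X/8$ with $v(x,y_-)\geq1/C$ has measure $\gtrsim X$. For such $x$ apply \eqref{lower} with $h'=h$, using the first term when $y\leq\delta h/2$ and the second otherwise. As $a^{-\delta}\geq e^{-\delta h^2}$, this gives
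$$\sigma\gtrsim e^{-(1+\delta/2)^2h^2}\geq a^{-1-1.2\delta}\qquad\textrm{on }[y_-,y_+].$$
Now use \eqref{cross} and integrate in $x$.
\end{proof}

\begin{lemma}\label{tension}
If $\mu(v)=a^{-\delta}$ then $\mathcal E\lesssim X^{-1}a^{-2\delta}$.
\end{lemma}

\begin{proof}
After a reflection, there is $|x_0|\leq X$ such that $v(x_0,y)\leq a^{-\delta}$ for $h/4\leq y\leq2h$. Let $G$ vanish on $(-\infty,-h/4]$ and satisfy $G''=\mathbf 1_{(-h/4,h/4)}$, so that $0\leq G\leq2hG'$ on $[-h,h]$. Let $\Phi$ increase linearly from $0$ to $1$ on $[-X/2,X/2]$. Let $\Theta$ do the same on a subinterval of $[-X,X]$ which has length $h^{-2}$ and contains $x_0$. Extend both by constants. All integrals below are over $\mathcal R_1$.

We first show that the tension of the upper side is small on average. Take $\Psi=(\Phi(\xi)-\Theta(x))G'(\eta)$ in the first identity of \eqref{weak}. This gives
$$\frac1X\int_{\{|\xi|<X/2\}}\sigma G'(\eta)|\nabla\xi|^2\lesssim
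\int\sigma G'(\eta)|\nabla\Theta|+\int_{\{|\eta|<h/4\}}\sigma|\nabla\eta|+Xa^{-1}.$$
Where $G'(\eta)\nabla\Theta\neq0$ we have $v\leq Ca^{-\delta}$, by \eqref{where} and comparison with the line $x=x_0$. So the first term on the right is $\lesssim a^{-2\delta}$. Where $|\eta|<h/4$ we have $\sigma\leq Ca^{-4\delta}$, again by \eqref{where}. By \eqref{energy} the second term is then $\lesssim(Xa^{-4\delta})^{1/2}X^{-1/2}$. Hence
\begin{equation}\label{smalltension}
\int_{\{|\xi|<X/2\}}\sigma G(\eta)|\nabla\xi|^2\lesssim Xa^{-2\delta}.
\end{equation}

Next let $\chi\geq0$ equal $1$ on $[-X/4,X/4]$ and vanish outside $(-X/2,X/2)$, with $|\chi^{(k)}|\leq CX^{-k}$ for $k\leq2$. Take $\Psi=\chi(\xi)G'(\eta)$ in the second identity of \eqref{weak} and $\Psi=\chi'(\xi)G(\eta)$ in the first, and subtract. The terms containing $\langle\nabla\xi,\nabla\eta\rangle$ cancel, leaving
$$\left|\int\sigma\chi(\xi)G''(\eta)|\nabla\eta|^2-\int\sigma\chi''(\xi)G(\eta)|\nabla\xi|^2\right|
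\lesssim a^{-1}\int\sigma\left(|\nabla\eta|+X^{-1}\right)+a^{-10}\lesssim a^{-1}.$$
The last step uses \eqref{energy}. The first integral on the left is at least $\mathcal E$, and \eqref{smalltension} bounds the second.
\end{proof}

\begin{proof}[Proof of Proposition \ref{gap}]
If $\eta\leq0.9h$ on $\mathcal R_1$, then \eqref{lower} gives $\sigma\gtrsim a^{-2\delta}e^{-(0.95h)^2}\geq a^{-0.91}$ between $y_-$ and $y_+$. With \eqref{cross} and \eqref{energy} this yields $Xa^{-0.91}\lesssim X^{-1}$, which is false. By symmetry we have (i).

If $\mu=a^{-\delta}$, then Lemmas \ref{attraction} and \ref{tension} give $a^{-1.4\delta}=X^2a^{-1-1.2\delta}\lesssim a^{-2\delta}$, which is also false.
\end{proof}

\section{Existence of solutions}\label{existsec}

In this section we construct solutions on both sides of the omitted value.

\subsection{Solutions confined near a geodesic}

By a {\bf strand} we mean a geodesic with a chosen center, and we always use the associated Fermi coordinates. We set $M^\pm(v)=\max_{|y|\leq\rho}v(\pm1,y)$.

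\begin{lemma}\label{straight}
There is $c_*>0$, independent of $n$, with the following property. Let $\gamma$ be a strand, and let $\gamma'$ be either empty or a geodesic at distance at least $2h$ from $\gamma$. Let $v$ be a profile with $v\leq\nu$ outside the open $\rho$-neighborhood of $\gamma\cup\gamma'$, and with $M^\pm(v)\in[\frac12,\frac35]$. Then
$$v(x,0)>c_*\quad\textrm{and}\quad v(x,\pm\rho)<\nu\qquad\textrm{for }|x|\leq T.$$
\end{lemma}

\begin{proof}
By Lemma \ref{barrier}, $v$ has uniform Gaussian decay in $y$ for $|y|\leq h$, and $v^2\omega^5\leq a^{-1-\epsilon/2}$ on $|y|=h$. Given $x_*$, move the origin of coordinates to $(x_*,0)$. Let $I(x_*)$ and $J(x_*)$ be the fluxes of $W(\ell_0,\ell_1)$ and $W(\ell_1,\ell_2)$ through the segment $\{x=0,\ |y|\leq h\}$.

The field $W(\ell_0,\ell_1)$ does not depend on the position of the origin along $\gamma$. So Lemma \ref{currents} and \eqref{Wbound} give $I(x_*)=I(0)+o(1)$ for $|x_*|\leq T$. Next, $\ell_0\pm\tau\ell_1=e^{\pm\tau x}\cosh\tau y$. The divergence theorem on the half-strip where this function decays shows that the flux of $W(\ell_0\pm\tau\ell_1,\ell_2)$ is $O(h\tau^{-1}a^{-1-\epsilon/2})$. Subtracting and dividing by $2\tau$ gives $J(x_*)=O(ha^{-\epsilon/2})=o(1)$.

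Now take any sequence of such profiles with $n\to\infty$, and any points $|x_*|\leq T$. Let $V$ be a subsequential limit centered at $(x_*,0)$, and suppose $V>0$. Then $\eta=y+V_y/V$ satisfies $\operatorname{div}(V^2\nabla\eta)=0$. For a cutoff $\chi$ at scale $r$, the Gaussian decay gives
$$\int V^2\chi^2|\nabla\eta|^2\leq4\int V^2\eta^2|\nabla\chi|^2\leq C/r .$$
Hence $\eta$ is a constant $y_0$, and $V=w(x)e^{-(y-y_0)^2/2}$. The limits of the two fluxes are
$$I=\sqrt\pi\,w^2\,(x+w'/w)',\qquad J=-y_0I .$$
If instead $V=0$, then $I=0$.

Consider first $x_*=0$. The hypotheses give $V>0$, $|y_0|<\rho$ and $w(\pm1)\in[\frac12,\frac35]$. If $I=0$, then $w$ is a Gaussian, and \eqref{flat} forces $w=e^{1-(x-x_0)^2/2}$. The ratio $w(1)/w(-1)$ then gives $|x_0|\leq0.1$, so that $w(1)>1$, a contradiction. Thus $I\neq0$.

For general $x_*$ the limit $I$ is the same, so $V>0$, and $J=0$ gives $y_0=0$. Then $V(0,\pm\rho)\leq Se^{-\rho^2/2}<\nu$. As the sequence was arbitrary, the lemma follows.
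\end{proof}

\subsection{The configuration of punctures}

For the rest of the paper $n$ is fixed and large, and constants may depend on $n$ and $j$.

For $0<s\leq1$ let $\Lambda(s)$ be the four ideal points where $\ell_2=\pm sh\ell_0$. In the Klein model they are the vertices of a thin rectangle. Choose points $o_1,\dots,o_j$ on a geodesic $\Gamma$ at consecutive distances $D$. Let $\Lambda$ be the union of the $j$ copies of $\Lambda(1)$ in the Fermi coordinates along $\Gamma$ centered at these points.

Fix $\mathcal I\subset\{1,\dots,j\}$. From each rectangle with index in $\mathcal I$ take the two long sides, and from each other rectangle take the two short sides. This gives strands $\gamma_1,\dots,\gamma_{2j}$, centered at their midpoints $z_i$, whose endpoints make up $\Lambda$. We call two strands from the same rectangle partners. For $\lambda\geq0$ we deform this configuration by translating each strand a distance $\lambda$ directly away from the center of its rectangle, and replacing $D$ by $D+4\lambda$. Partners are always at distance at least $2h$.

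In the coordinates of $\gamma_i$ define
$$N_i=\{|y|<\rho\}\cup\{|x|>T\},\qquad H_i=\{|\ell_2|\geq\tfrac h2\ell_0\},$$
and let $\Omega=\Hh\backslash\bigcup N_i$. We need two elementary facts.
\begin{enumerate}
\item[(G1)] $H_i\subset\{|x|<T/2\}$, and the closures of $H_i$ and $N_i$ are disjoint, including at infinity. Where $|x|\geq T/2$, the convex hull of $\gamma_i\cup H_i$ lies in $\{|y|\leq1\}$.
\item[(G2)] If $D$ is large then $H_i\cup H_l=\Hh$ for all $i\neq l$ and all $\lambda$. In particular $\overline{N_l}\subset H_i$.
\end{enumerate}
For (G1), observe that $e^{\tau|x|}\tanh\tau|y|\leq C/\tau$ on the convex hull, with an absolute constant, while $\tau T=a^{1/4}$. For (G2), cut $\Hh$ along the geodesic halfway between two partners. For other pairs cut along the perpendicular to $\Gamma$ halfway between their rectangles.

By (G1) and \eqref{decay} we have the following criterion.
\begin{enumerate}
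\item[(G3)] Suppose each singular point of a profile is an endpoint of $\gamma_i$ or an ideal point of $H_i$, and $v(\pm T,0)\geq c_*$ on $\gamma_i$. Then both endpoints of $\gamma_i$ are singular.
\end{enumerate}
Indeed, $v$ cannot be round, and if an endpoint were regular we could take $\mathcal C=\{\pm x\leq T/2\}$ in \eqref{decay}.

\begin{prop}\label{exist}
If $D$ is large, then for each $\mathcal I$ there is an element of $\M_\Lambda$ whose profile satisfies $v\leq\nu$ on $\Omega$ and $v(x,0)\geq c_*$ for $|x|\leq T$ on each strand. Here $\lambda=0$.
\end{prop}

\subsection{A truncated problem}

Let $\mathcal B=\bigcup B(z_i,R)$ with $R$ large. Let $\varphi_i^\pm$ be the indicator function of the unit ball centered at $(\pm(R-1),0)$ on $\gamma_i$. We consider
\begin{equation}\label{trunc}
v=KF,\qquad F=\mathbf 1_{\mathcal B}\,v^p+\sum_{i,\pm}t_i^\pm\varphi_i^\pm,\qquad v\geq0,\quad t_i^\pm\geq0 .
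\end{equation}
We call the source $\varphi_i^\pm$ active if $t_i^\pm>0$. For $\lambda=\infty$ we interpret \eqref{trunc} as $2j$ separate problems with one strand each.

\begin{lemma}\label{truncprop}
The continuous solutions of \eqref{trunc} have the following properties.
\begin{enumerate}
\item[(a)] $v$, $|\nabla v|$ and $t_i^\pm$ are bounded independently of $R$, $D$ and $\lambda$.
\item[(b)] If an open half-plane contains no center and meets no active source, then on it $v$ is at most its reflection across the boundary.
\item[(c)] Take a sequence with $R\to\infty$, written in the coordinates of a strand on which $M^\pm\leq\frac35$. Along a subsequence, the centers and active sources accumulate on $\Sigma$ in a finite set $E$, and $v$ converges locally uniformly, either to zero or to a profile with no singular point outside $E$. The values of the solutions along any sequence of points converging to a point of $\Sigma\backslash E$ tend to zero.
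\end{enumerate}
\end{lemma}

\begin{proof}
(a) For $z\in\mathcal B$ the set $A=B(z,1)\cap\mathcal B$ has area at least $1/C$, and
$$(\inf_Av)^p\leq C\int_AF\leq C'\inf_Av .$$
So the integrals of $F$ over unit balls are uniformly bounded, and so are the $t_i^\pm$. The kernel bounds then control $v$ in $L^{2p}$ of every unit ball. A second application bounds $v$, and interior estimates bound $\nabla v$.

(b) Move the half-plane in from infinity and argue as in Lemma \ref{spheres}. The reflection of the part of $\mathcal B$ inside the half-plane lies in $\mathcal B$, so the truncation and the sources contribute with the correct sign. If $v\neq0$, the inequality is strict before the final position. Indeed, $\mathcal B$ extends farther than $R$ from the moving geodesic on one side only, so $F$ is not symmetric.

(c) By (a) the limit $v_\infty$ exists and solves \eqref{hyp}. Fix $z'\in\Hh$ and let $z$ tend to a point of $\Sigma\backslash E$. The half-plane of points closer to $z$ than to $z'$ shrinks to that point, so eventually $v(z)\leq v(z')$ by (b). Thus $v_\infty$ tends to its infimum at each point of $\Sigma\backslash E$. By \eqref{hyp} the infimum equals its own $p$th power. It is at most $\frac35$, so it vanishes. The last assertion follows, and Lemma \ref{arc} gives the regularity.
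\end{proof}

\begin{lemma}\label{isolate}
For large $D$ and $R$ and all $\lambda\in[0,\infty]$ the following holds. Suppose a solution of \eqref{trunc} has $v\leq\nu$ on $\Omega\cap\overline{\mathcal B}$, and $M^\pm\in[\frac12,\frac35]$ on each strand. Then $v<\nu$ on $\Omega\cap\overline{\mathcal B}$, all sources are active, and $v(x,0)>c_*$ for $|x|\leq T$ on each strand.
\end{lemma}

\begin{proof}
Take a sequence of such solutions with $D,R\to\infty$, and let $v_\infty$ be the limit in the coordinates of $\gamma_i$. Only $\gamma_i$ and possibly its partner remain in the limit. By (G1) and (G2) the sets $N_l$ of the other strands leave each compact set, so $v_\infty\leq\nu$ on the complement $\Omega_\infty$ of the remaining sets $N_l$.

The points of $E$ which come from escaping strands have neighborhoods in $\Omega_\infty$. At an ideal point in such a neighborhood, \eqref{hyp} shows that the upper limit $L\leq\nu$ of $v_\infty$ satisfies $L\leq L^p$, so $L=0$. By Lemma \ref{arc}, $v_\infty$ is singular at most at the endpoints of the remaining strands.

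By (G1), \eqref{decay} and the choice of $\rho$, we have $v_\infty<\nu$ on $\{|x|\geq T,\ |y|\geq\rho\}$ for each remaining strand. This would also hold if $v_\infty$ were round, because $M^\pm\geq\frac12$ would place its center near $z_i$. Hence Lemma \ref{straight} applies to each remaining strand. It gives the lower bound on $\gamma_i$. By (G3) both endpoints of $\gamma_i$ are singular, so they lie in $E$, and both sources are eventually active.

We also obtain $v_\infty<\nu$ on $\partial\Omega_\infty$. By \eqref{sub} the value $\nu$ cannot be an interior maximum, so $v_\infty<\nu$ on $\Omega_\infty$. Suppose now that along the sequence $v=\nu$ at points of $\Omega\cap\overline{\mathcal B}$. Since $F$ is bounded and $F\leq\nu^p<\nu$ on $\Omega$, these points stay a bounded distance from some $N_i$. In the coordinates of $\gamma_i$ they subconverge either to a point of $\Omega_\infty$ or to an endpoint of one of the geodesics $x=\pm T$. We have just excluded the first case. The second contradicts Lemma \ref{truncprop}(c), since these endpoints are not in $E$.
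\end{proof}

\begin{proof}[Proof of Proposition \ref{exist}]
We use the fixed point index for compact maps of a cone \cite{Am}. The unknowns are the numbers $t_i^\pm\geq0$ and nonnegative continuous functions $v_i$ on $\overline{B(z_i,R)}$, written in the coordinates of $\gamma_i$. Form $F$ as in \eqref{trunc}, using at each point of $\mathcal B$ the first $v_i$ which is defined there. Consider the map
\begin{equation}\label{map}
v_i\mapsto KF|_{\overline{B(z_i,R)}},\qquad t_i^\pm\mapsto\left(t_i^\pm+s-M^\pm(v_i)\right)_+ ,
\end{equation}
at first with $s=\frac12$. It is compact and depends continuously on $\lambda\in[0,\infty]$. Its fixed points are the solutions of \eqref{trunc} with $M^\pm\geq s$ on each strand, where equality holds whenever the corresponding source is active.

Let $\mathcal O$ be the open set on which $v_i<\nu$ at the points of $\Omega$, $M^\pm(v_i)<\frac35$, and all unknowns are less than a constant exceeding the bound in Lemma \ref{truncprop}(a). By Lemma \ref{isolate} no fixed point lies on $\partial\mathcal O$, so the index on $\mathcal O$ does not depend on $\lambda$. At $\lambda=\infty$ it is the product of the indices for single strands. We show that each of these is $1$ when $R$ is large.

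For a single strand, Lemma \ref{truncprop}(b) shows that $v$ is nonincreasing in $|y|$ for $|y|\geq1$. If $M^\pm\leq\frac35$, each nonzero limit as $R\to\infty$ is either singular only at endpoints of the strand, or round with center in $\{|y|\leq1\}$. In both cases it is less than $\nu$ on $|y|=\rho$. So for large $R$ the condition $v<\nu$ on $\Omega$ is automatic, and by excision we may drop it.

Now decrease $s$ to $0$. If a fixed point had, say, $M^+=\frac35\geq M^-$, then $t^+=0$. Lemma \ref{truncprop}(b) for $\{x>0\}$ would give $M^-=\frac35$, and this contradicts Lemma \ref{isolate}. So the index does not change.

At $s=0$ no source is active, so a fixed point is radial and nonincreasing. If it is nonzero its maximum is at least $1$, because $K1=1$. A limit of such solutions as $R\to\infty$ would be round with $M^\pm\geq\sech^a\tau\geq e^{-1/2}>\frac35$. Hence for large $R$ zero is the only fixed point. Multiplying the map \eqref{map} by a factor in $[0,1]$ creates no other small fixed point, so the index is $1$.

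We conclude that there is a fixed point in $\mathcal O$ at $\lambda=0$. Fix a large $D$ and let $R\to\infty$. By Lemmas \ref{truncprop} and \ref{isolate} the limit is a profile with the stated bounds and no singular point outside $\Lambda$. By (G3) it is singular at every point of $\Lambda$.
\end{proof}

\section{Components of the moduli space}\label{finalsec}

We now combine the two preceding sections.

\begin{proof}[Proof of Theorem \ref{main}]
Let $\Lambda$ be as in Proposition \ref{exist}, and let $\mu_i$ be the function $\mu$ in the Fermi coordinates along $\Gamma$ centered at $o_i$. We take $D$ so large that, in these coordinates, the vertices of all other rectangles satisfy $|\ell_2|\leq0.01h\ell_0$. Each $\mu_i$ is continuous on $\M_\Lambda$, and by Proposition \ref{gap} it omits the value $a^{-\delta}$. Thus $\M_\Lambda$ is the disjoint union of the $2^j$ open sets
$$\mathcal U_{\mathcal I}=\{\mu_i>a^{-\delta}\textrm{ for }i\in\mathcal I,\ \ \mu_i<a^{-\delta}\textrm{ for }i\notin\mathcal I\}.$$

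The solution of Proposition \ref{exist} lies in $\mathcal U_{\mathcal I}$. Indeed, for $i\in\mathcal I$ the two strands lie at $y=\pm h(1+o(1))$ when $|x|\leq X$, so $\mu_i\geq c_*>a^{-\delta}$. For $i\notin\mathcal I$ the ball $B(o_i,4h)$ lies in $\Omega$, so Lemma \ref{barrier} gives $\mu_i\leq e^{-\theta(2h-1)^2/2}<a^{-\delta}$. Hence there are at least $2^j$ components.

It remains to show that $\mathcal U_{\{1,\dots,j\}}$ is compact, for then each of its components is a compact component of $\M_\Lambda$. By \eqref{decay}, all $u\in\M_\Lambda$ satisfy $u\leq C\dist_{g_0}(\cdot,\Lambda)^{-a}$. A sequence in $\mathcal U_{\{1,\dots,j\}}$ therefore subconverges to a solution of \eqref{green} with all $\mu_i\geq a^{-\delta}$. The limit is positive, so the convergence is smooth away from $\Lambda$. It is not round, because its profile is at least $a^{-\delta}$ at two points a distance at least $2X$ apart. So Proposition \ref{gap} applies, and all $\mu_i>a^{-\delta}$.

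Suppose the limit is regular at a vertex of the $i$th rectangle. After reflections we may assume that $\ell_1<0<\ell_2$ at this vertex. Every other point of $\Lambda$ satisfies
$$\ell_2\leq0.6h\,\ell_0+0.5h\tau\,\ell_1 .$$
By Lemma \ref{hull}, $\eta\leq0.6h+0.5h\tau\xi\leq0.7h$ on $\mathcal R_1$, which contradicts Proposition \ref{gap}(i). So the limit is singular at every point of $\Lambda$ and belongs to $\mathcal U_{\{1,\dots,j\}}$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{vanish}]
Let $s_*$ be the infimum of those $s\leq1$ for which $\M_{\Lambda(s)}$ contains a solution with $\mu>a^{-\delta}$. The value $s=1$ qualifies, and $s_*\geq0.9$ by Lemma \ref{hull} and Proposition \ref{gap}(i). The compactness argument above applies equally when $s$ varies. It shows that $\M_{\Lambda(s_*)}\cap\{\mu>a^{-\delta}\}$ is nonempty, open and compact. Take any of its components, and let $\Lambda_k=\Lambda(s_k)$ with $s_k$ strictly increasing to $s_*$. Every element of $\M_{\Lambda_k}$ has $\mu<a^{-\delta}$, so no limit of such elements lies in this component.
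\end{proof}

\end{document}
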